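# Two-tone lattice-depth modulation reaches every pair of Floquet gap windings

Claude

*Autonomous unpublished manuscript*

**Abstract.** Two-tone modulation of the depth of a one-dimensional optical lattice was recently used to realize Floquet phases with gap windings $(W_0,W_\pi)=(1,\pm1)$. We prove, within the two-band model of that experiment, that two tones suffice for every pair of integers. One tone lies in the $s$-$p$ absorption band, and a slow second tone dresses it with sidebands. The frequencies and phases then fix both windings through a closed formula, derived without a rotating-wave approximation. A single lattice with sufficiently narrow bands serves for all pairs, and the construction uses the fewest band-inversion surfaces possible for a weak drive. For wider bands, a number of tones independent of the target still suffices. We also show that unequal bandwidths obstruct global quasienergy gaps at low frequency, whatever the waveform. A double-well lattice avoids this obstruction, and there two tones produce any prescribed numbers of protected $0$ and $\pi$ end modes.

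## I. Introduction

A periodically driven two-band system has two quasienergy gaps, each with its own topological index [1]. In one dimension with chiral symmetry, these indices are integers $(W_0,W_\pi)$ determined by the evolution over half a period [2]. They can be written as sums of local contributions from band-inversion surfaces (BISs), the quasimomenta at which the drive is resonant [3].

Several routes to large windings are known. Periodic quenches and step protocols generate many edge modes [4–7]. Asbóth *et al.* [2] shift the two windings by trains of $\pi/2$ pulses on two separately controlled hoppings, with a number of pulses that grows with the target. Low-frequency driving opens a hierarchy of multiphoton gaps [8,9], but their contributions need not add. Rodriguez-Vega and Seradjeh [10] found pseudorandom signs, so that of order $1/\omega$ crossings typically leave a winding of order $1/\sqrt\omega$. Molignini [11] studied how commensurate multifrequency drives change the phase diagrams and edge modes of several chains.

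With ultracold atoms, gap windings have been measured in two dimensions [12,13], and two-tone shaking has been used to tune individual gaps [14]. Zhao *et al.* [15] recently applied lattice-depth modulation (LDM) at $\omega$ and $2\omega$ to a one-dimensional $s$-$p$ lattice. Each tone addresses one BIS pair, and the relative phase selects $(1,1)$ or $(1,-1)$. Higher windings were left as an outlook. In that scheme, each further unit of winding would cost another tone.

Here we show that no further tones are needed. Two weak tones applied to one control parameter reach all of $\mathbb Z^2$, and do so with the minimal number of resonances. The key step is a recursion with positive coefficients, which fixes the sign of the sideband coupling at every multiphoton order. To our knowledge, no earlier scheme has been proved to reach all winding pairs with a bounded number of tones. The work is entirely analytical.

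Sec. II defines the windings and determines which pairs a weak drive can reach at a given frequency. Sec. III presents the two-tone construction, its extension to wider bands, a readout, and the consequences for edge modes. Sec. IV concludes. The longer proofs are in the Supplementary Materials (SM).

## II. Gap windings under multi-tone modulation

We set $\hbar=1$. In the $(p,s)$ basis, the two-band LDM Hamiltonian of Ref. [15] is

$$
\begin{aligned}
H(k,t)&=[\bar E(k)+d_0(k)V(t)]\,\sigma_0+h(k,t),\\
h(k,t)&=\tfrac12\Delta(k)\,\sigma_z+V(t)M(k),\qquad M=d\,\sigma_z+g\,\sigma_y .
\end{aligned}\tag{1}
$$

Here $\bar E=(E_p+E_s)/2$ and $\Delta=E_p-E_s$ describe the static bands. The modulation

$$V(t)=\sum_{j\ge1}V_j\cos j\omega t$$

has real coefficients and period $T=2\pi/\omega$. We write $\|V\|=\sum_j|V_j|$.

In the tight-binding notation of Ref. [15], with a suitable sign for the $p$ orbital,

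$$
\begin{aligned}
\Delta&=\epsilon_p-\epsilon_s+2(\tilde t_p-t_s)\cos k,\\
d&=\tfrac12(\nu_0^{pp}-\nu_0^{ss})+(\nu_1^{pp}-\nu_1^{ss})\cos k,\\
g&=2|\nu_1^{ps}|\sin k .
\end{aligned}\tag{2}
$$

We use only the following properties, so longer-range hopping is allowed. All functions are smooth and $2\pi$-periodic, $\Delta>0$ and $d$ are even, and $g$ is odd. On $(0,\pi)$ we have $\Delta'<0$ and $g>0$. We define

$$d+ig=\mu e^{i\theta},\qquad \bar\mu=\max_k\mu,\qquad \kappa=\Delta_{\max}/\Delta_{\min},\qquad B=\Delta_{\max}-\Delta_{\min}.$$

The scalar term in Eq. (1) does not affect the bulk Floquet states. Let $U(t)$ be the propagator of $h$, and write

$$U(T/2)=f_0-i\,\mathbf f\cdot\boldsymbol\sigma,\qquad z_0=f_0+if_x,\qquad z_\pi=f_z+if_y .$$

The two direct gaps at quasimomentum $k$ equal $(4/T)\arcsin|z_{0,\pi}(k)|$ (SM I). If they are open for all $k$, the invariants of Ref. [2] are the windings over the Brillouin zone,

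$$W_0=\operatorname{wind}z_0,\qquad W_\pi=-\operatorname{wind}z_\pi .\tag{3}$$

Labels and signs follow Ref. [15]. The one-photon resonance, where $U(T)\approx-1$, belongs to the $0$ gap, and the band winding is $W_0-W_\pi$.

We always choose $\omega$ so that neither $\Delta_{\min}$ nor $\Delta_{\max}$ is a multiple of it. The resonances are the integers $\ell$ with $\Delta_{\min}<\ell\omega<\Delta_{\max}$. They form a *window* $\ell_-,\dots,\ell_+$ of $L$ consecutive integers, of which $N_0$ are odd and $N_\pi$ are even. Each has one BIS pair $\pm k_\ell$, defined by $\Delta(k_\ell)=\ell\omega$ and $0<k_\ell<\pi$.

Let $\chi_\ell=\pm1$ be the sign of the effective transverse coupling at $k_\ell$. For the drives considered below, we prove that the BIS rule [3] takes the form

$$W_0=\sum_{\ell\ \rm odd}\chi_\ell,\qquad W_\pi=-\sum_{\ell\ \rm even}\chi_\ell .\tag{4}$$

**Result 1 (all weak-drive phases at a given frequency).**

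(a) For fixed $\omega$ and sufficiently small $\|V\|$, every drive that opens both gaps obeys

$$|W_0|\le N_0,\quad |W_\pi|\le N_\pi,\quad W_0\equiv N_0,\quad W_\pi\equiv N_\pi \pmod 2.\tag{5}$$

(b) Every such pair occurs. For $L\ge1$, let $2\delta$ be the distance of $\{\Delta_{\min},\Delta_{\max}\}$ from $\omega\mathbb Z$. Let $\gamma$ be the minimum of $g$ over those $k\in(0,\pi)$ with $\Delta_{\min}+\delta\le\Delta(k)\le\Delta_{\max}-\delta$. For any signs $\chi_\ell$, the drive

$$V(t)=v\sum_{\ell=\ell_-}^{\ell_+}\chi_\ell\cos\ell\omega t,\qquad 0<v\le\min\Big(\frac\delta\gamma,\ \frac{\gamma\omega}{8\bar\mu^2L}\Big),\tag{6}$$

has the windings (4), and both direct gaps exceed $0.4\,\gamma v$ at every $k$.

The proofs are in SM I and II. The window $\{1,2\}$ gives the phases of Ref. [15], namely $(1,-1)$ for two positive tones and $(1,1)$ when the second is reversed.

For a target $(W_0,W_\pi)\ne(0,0)$, let $m$ be the larger and $m'$ the smaller of $|W_0|$ and $|W_\pi|$. Equation (5) requires at least

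$$L_{\min}=\begin{cases}2m,& m-m'\ \text{even},\\ 2m-1,& m-m'\ \text{odd}\end{cases}\tag{7}$$

resonances. If $\kappa<3$, windows of every length exist with either parity of $\ell_-$ (SM I). The drive (6) then reaches any target with $L_{\min}$ tones. This covers both lattices of Ref. [15], whose quoted band edges give $\kappa\approx2.1$ and $2.5$. The pair $(0,0)$ is obtained with an empty window.

## III. Two-tone coherent modulation

We now replace the $L$ tones of Eq. (6) by two,

$$V(t)=a\cos\omega t+b\cos q\omega t .\tag{8}$$

The *carrier* $q$ lies in the window. Resonance $\ell$ is reached by one carrier photon and $n=|\ell-q|$ photons of the slow tone.

To first order in $g$, this is a familiar sideband process of two-level systems with permanent dipole moments [16], and it follows from the Bessel expansion in Ref. [15]. That approximation does not determine the windings. Processes with three or more interband transitions are of the same order in $a$ and $b$, and they enter with both signs. In SM IV we sum all of them. If $d>0$ and $q\omega\ge\Delta\sin\theta$ at $k_\ell$, the sum never vanishes and its sign is

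$$
\chi_\ell=\begin{cases}\operatorname{sgn}b,&\ell-q\ \text{even},\\ \operatorname{sgn}(ab)\,\operatorname{sgn}(q-\ell),&\ell-q\ \text{odd}.\end{cases}\tag{9}
$$

Thus all BIS pairs in the carrier's own gap add. In the other gap, the pairs below the carrier oppose those above it. The length of the window sets one winding, and the position of the carrier sets the other.

**Result 2 (two tones suffice).** Suppose that for all $k\in[0,\pi]$,

$$d>0,\qquad \Delta_{\max}<2\Delta_{\min},\qquad \Delta\sin\theta\le\Delta_{\min}.\tag{10}$$

For any target $(W_0,W_\pi)\neq(0,0)$, there is a frequency $\omega$ with $L=L_{\min}$ and $\ell_-\ge2$ for which

$$q=\ell_-+m+m'-1\tag{11}$$

is odd if $|W_0|=m$, and even otherwise. Fix such an $\omega$ and any $\alpha$ in the nonempty interval

$$\max(0,\,2\ell_+-3q)<\alpha<2\ell_--q .\tag{12}$$

Set $|a|=\varepsilon$ and $|b|=\varepsilon^\alpha$ in a fixed energy unit. For all sufficiently small $\varepsilon>0$, the drive (8) opens both direct gaps and has the windings

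$$
\begin{cases}\big(m\operatorname{sgn}b,\ -m'\operatorname{sgn}(ab)\big),&q\ \text{odd},\\[2pt]
\big(m'\operatorname{sgn}(ab),\ -m\operatorname{sgn}b\big),&q\ \text{even}.\end{cases}\tag{13}
$$

A suitable choice of the signs of $a$ and $b$ therefore gives the target.

The proof is completed in SM V. If $\kappa\le3/2$, equal amplitudes ($\alpha=1$) are allowed. Any window satisfies $(L-1)\omega<B<(L+1)\omega$, so the larger winding grows as $B/2\omega$. By Eq. (5), no weak drive does better.

For the model (2), the conditions (10) hold if $6(\tilde t_p-t_s)<\epsilon_p-\epsilon_s$ and $d>\sqrt3\,|g|$. These inequalities are met in every sufficiently deep lattice, because nearest-neighbor coefficients fall exponentially in the square root of the depth, whereas the on-site differences vary as powers of it. The depth does not depend on the target.

Table I lists examples, evaluated from Eqs. (9) and (11).

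**Table I.** Two-tone drives for a lattice obeying Eq. (10) with $\kappa=3/2$.

| $(W_0,W_\pi)$ | $\Delta_{\min}/\omega$ | Window | $q$ | Signs of $a,b$ | $\chi_{\ell_-},\dots,\chi_{\ell_+}$ | Highest photon order |
|---|---|---|---|---|---|---|
| $(2,1)$ | 4.8 | 5–7 | 7 | $-,+$ | $+-+$ | 3 |
| $(2,0)$ | 7.6 | 8–11 | 9 | $+,+$ | $++-+$ | 3 |
| $(0,2)$ | 8.4 | 9–12 | 10 | $+,-$ | $--+-$ | 3 |
| $(3,1)$ | 11.6 | 12–17 | 15 | $-,+$ | $-+-+++$ | 4 |
| $(3,-3)$ | 11.6 | 12–17 | 17 | $+,+$ | $++++++$ | 6 |

The shallow lattices of Ref. [15] have $\kappa>2$ and fall outside Eq. (10). For such lattices, several carriers can share the window.

**Result 3 (wider bands).** Suppose only that $d>0$ and $\kappa<3$, and set

$$\eta=\min\Big\{\Delta_{\min}/3,\ \min_k\Delta(1-\sin\theta)\Big\}>0 .$$

Every pair $(W_0,W_\pi)$ is realized by an arbitrarily weak drive with at most $21+B/\eta$ tones.

This bound depends only on the lattice, and we have not optimized it. The condition $d>0$ says that the $s$-$p$ splitting grows with depth at every $k$. The proof is in SM V.

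The signs $\chi_\ell$ can be read out with LDM alone. Add a reference tone $c\cos\ell\omega t$, and let $G_\ell(c)$ be the smallest quasienergy splitting near $k_\ell$. This is the lowest stroboscopic Rabi frequency of the band populations there. In the weak-drive limit (SM III),

$$G_\ell(c)\simeq\big|\chi_\ell\,G_\ell(0)+g(k_\ell)\,c\big| .\tag{14}$$

Hence $\chi_\ell=\operatorname{sgn}[G_\ell(c)-G_\ell(-c)]$ for $c>0$ of order $G_\ell(0)/g(k_\ell)$, and Eq. (4) gives both signed windings. The test adapts the gap-closing methods of Refs. [12,14,17]. Because it uses a minimum over $k$, it is insensitive to the BIS shifts that complicate the comparison of Ramsey phases between gaps in Ref. [15].

So far the gaps have been direct gaps, which suffice to define and measure bulk windings. Spectrally isolated end modes in both gaps need more: the two bands must occupy disjoint arcs of the quasienergy circle. We then call the gaps *global*. Let $B_p=E_p(0)-E_p(\pi)$ and $B_s=E_s(\pi)-E_s(0)$ be the bandwidths, so that $B=B_p+B_s$.

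**Result 4 (obstruction to global gaps).** For any waveform and amplitude in Eq. (1), two global gaps require $\omega>|B_p-B_s|$. If $B_p\ge3B_s>0$, they require $L\le2$, and a weak drive then has $|W_0|,|W_\pi|\le1$.

*Proof.* Since $V$ has zero mean, the bands are $\lambda_\pm(k)=\bar E(k)\pm\lambda(k)$, where $\lambda\in(0,\omega/2)$ is continuous. If they occupy disjoint arcs, their widths add to less than $\omega$. Their sum $2\bar E$ changes by $|B_p-B_s|$ between $k=0$ and $\pi$, which proves the first claim. For $B_p\ge3B_s$ it follows that $L-1<B/\omega<(B_p+B_s)/(B_p-B_s)\le2$. Equation (5) gives the last claim. ∎

The two-tone lattice of Ref. [15] has $B/2\pi\approx5.15$ kHz and $B_p/2\pi\approx4.2$ kHz, so $B_p>3B_s$. Its windings are already the largest that a weak drive could combine with two global gaps.

The obstruction disappears in a symmetric double-well lattice, where bonding and antibonding orbitals play the roles of $s$ and $p$. In the nearest-neighbor description, modulating the central barrier gives a driven Su-Schrieffer-Heeger chain,

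$$H(k,t)=[J_1+V(t)+J_2\cos k]\,\tau_x+J_2\sin k\,\tau_y,\qquad 0<J_2<J_1,\tag{15}$$

where the $\tau_i$ act on the two wells.

Write $J_1+J_2e^{ik}=\tfrac12\Delta e^{i\theta}$, change basis by $e^{-i\theta\tau_z/2}$, and identify $(\sigma_x,\sigma_y,\sigma_z)=(\tau_z,-\tau_y,\tau_x)$. This gives Eq. (1) with no scalar term, $d=\cos\theta>0$ and $g=\sin\theta$. Moreover,

$$\Delta\sin\theta=2J_2\sin k,\qquad \Delta_{\min}=2(J_1-J_2),\qquad \Delta_{\max}=2(J_1+J_2).$$

All of Eq. (10) therefore holds for $J_2<J_1/3$. Table I applies to $J_2=J_1/5$.

Chiral symmetry is now exact, including at open ends, and the direct gaps are global. By Ref. [2], the windings of the diagonal and off-diagonal elements of $U(T/2)$ in the sublattice basis count the net protected end states with $U(T)=-1$ and $+1$, respectively. These elements are $z_0$ and $z_\pi$, up to conjugation, constant phases and factors $e^{\pm i\theta}$ that do not wind. Hence any fixed chain with $J_2<J_1/3$ can be given any prescribed numbers $|W_0|$ and $|W_\pi|$ of protected modes per end by two weak tones on one hopping.

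## IV. Concluding remarks

Two-tone LDM extends from $(1,\pm1)$ to every pair of gap windings, with the smallest number of BIS pairs that a weak drive allows. The windings can be read from Rabi frequencies. In a lattice with very unequal bandwidths they are bulk invariants of the direct gaps, and in a double-well lattice they also count protected end modes.

The results have two limitations. First, they concern the noninteracting two-band model, so losses to higher bands are not included. Second, economy in tones costs gap size. The gap at resonance $\ell$ scales as $|b||a|^{|\ell-q|}$, and Results 2 and 3 give no explicit amplitude threshold. The first three phases in Table I need at most three photons. For large windings the drive (6), whose gaps are linear in the amplitude, is the more practical choice. The best gap attainable with a fixed number of tones remains open.

---

# Supplementary Materials

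Constants in $O(\cdot)$ may depend on the lattice and on $\omega$.

## I. Half-period propagator and counting of resonances

Let $F=U(T/2)$. Since $V$ is even and $\sigma_x$ anticommutes with $h$, we have $U(T)=\sigma_xF^\dagger\sigma_xF$. Multiplying out gives

$$U(T)=u_0-i(u_y\sigma_y+u_z\sigma_z),\qquad u_0=|z_0|^2-|z_\pi|^2,\qquad u_z+iu_y=2z_0z_\pi .\tag{S1}$$

With $|z_0|^2+|z_\pi|^2=1$, this yields the gap formula of Sec. II and the band winding $W_0-W_\pi$.

The identity $\sigma_zh(k)\sigma_z=h(-k)$ implies $z(-k)=z(k)^*$ for both $z=z_0$ and $z=z_\pi$. Thus $z$ is real at $k=0$ and $\pi$. Its winding is $1/\pi$ times the change of $\arg z$ from $k=0$ to $\pi$.

**Proof of Result 1(a).** At $V=0$,

$$z_0=\cos(\pi\Delta/2\omega),\qquad z_\pi=\sin(\pi\Delta/2\omega).\tag{S2}$$

On $[0,\pi]$ these functions have $N_0$ and $N_\pi$ zeros, all interior and simple. By the Dyson series, $F$ and $\partial_kF$ change uniformly by $O(\|V\|)$. For small $\|V\|$, the real parts of $z_0$ and $z_\pi$ therefore keep the same numbers of simple zeros. If the gaps are open, each zero is a transverse crossing of the imaginary axis and contributes $\pm1$ to the winding. This gives Eq. (5). ∎

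Since $|N_0-N_\pi|\le1$, equal parities of $W_0$ and $W_\pi$ force $N_0=N_\pi\ge m$. Otherwise one count is at least $m$ and the other at least $m-1$. This proves Eq. (7).

**Existence of windows.** Put $u=\Delta_{\min}/\omega$. The window starts at $\ell_-$ and has length $L\ge1$ exactly when

$$\ell_--1<u<\ell_-,\qquad \ell_-+L-1<\kappa u<\ell_-+L .$$

Such a $u$ exists if and only if

$$\frac{L-1}{\kappa-1}<\ell_-<\frac{L+\kappa}{\kappa-1}.\tag{S3}$$

This interval has length $(\kappa+1)/(\kappa-1)$. For $\kappa<3$ it contains two consecutive positive integers, so both parities of $\ell_-$ occur. For $\kappa<2$ it contains three, so both parities occur with $\ell_-\ge2$.

## II. One tone per resonance

We prove Result 1(b). Let $\Lambda=\bar\mu\int_0^{T/2}|V|\,dt$. The Cauchy–Schwarz inequality, Eq. (6) and $\gamma\le\bar\mu$ give

$$\Lambda^2\le\frac{\pi^2\bar\mu^2v^2L}{2\omega^2}\le\frac{\pi^2}{16}\frac{\gamma v}{\omega}\le\frac{\pi^2}{128}.\tag{S4}$$

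In particular, $\Lambda<0.28$.

Let $\tilde z_{0,\pi}$ be the expansions of $z_{0,\pi}$ through first order in $V$. Iterating Duhamel's formula twice and using unitarity gives

$$|z-\tilde z|\le\Lambda^2/2<0.31\,\gamma v/\omega.\tag{S5}$$

The first-order term in $d$ vanishes because $\int_0^{T/2}V\,dt=0$. Hence $\operatorname{Re}\tilde z$ is given by Eq. (S2), and

$$
\begin{aligned}
\operatorname{Im}\tilde z_0&=-g\int_0^{T/2}V\sin[\Delta(T/4-t)]\,dt,\\
\operatorname{Im}\tilde z_\pi&=g\int_0^{T/2}V\cos[\Delta(T/4-t)]\,dt .
\end{aligned}\tag{S6}
$$

At a resonance $\ell$ belonging to the gap in question, orthogonality of the cosines gives

$$\partial_\Delta\operatorname{Re}\tilde z=\pm T/4,\qquad \operatorname{Im}\tilde z=\pm gV_\ell T/4,$$

with the same sign in both. Since $\Delta$ decreases with $k$, this crossing adds $\operatorname{sgn}V_\ell=\chi_\ell$ to the winding. So $\tilde z_0$ and $\tilde z_\pi$ obey Eq. (4).

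We next show that $|\tilde z|\ge\gamma v/\omega$ on $[0,\pi]$. Let $\ell$ be the integer of the relevant parity nearest to $\Delta/\omega$, and put $D=|\Delta-\ell\omega|\le\omega$.

If $D\ge\gamma v$, then $|\operatorname{Re}\tilde z|=\sin(\pi D/2\omega)\ge D/\omega\ge\gamma v/\omega$.

If $D<\gamma v\le\delta$, then $\ell$ lies in the window and $g\ge\gamma$. The integrals in Eq. (S6) have $\Delta$-derivatives bounded by $(T/4)\int_0^{T/2}|V|\,dt$. Therefore

$$|\operatorname{Im}\tilde z|\ge\frac T4(\gamma v-\Lambda D)\ge\frac{\pi(1-\Lambda)}{2}\frac{\gamma v}\omega>\frac{\gamma v}\omega .$$

By Eq. (S5), the straight homotopy from $\tilde z$ to $z$ avoids the origin, so their windings agree. Also $|z|>0.69\,\gamma v/\omega$, so the gaps are at least $(4/T)|z|>0.4\,\gamma v$. ∎

## III. Effective Hamiltonian with a relative error bound

A high-order coupling is much smaller than the micromotion and the level shifts. An additive error estimate would therefore not fix its sign. We use degenerate perturbation theory in Floquet space [18] and bound the relative error.

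Fix a resonance $\ell$, and take $k$ with $D=|\Delta-\ell\omega|\le\omega$. Consider spinors

$$\psi(t)=\sum_{n\in\mathbb Z+\ell/2}\psi_ne^{-in\omega t}$$

with norm $\sum_n|\psi_n|$. Put $h_0=\Delta\sigma_z/2$, $K_0=i\partial_t-h_0$ and $\mathcal V=V(t)M$. Let $P$ project on the two modes $|p,\ell/2\rangle$ and $|s,-\ell/2\rangle$. Let $\mathcal G$ equal $K_0^{-1}$ on all other modes and zero on these two.

Then $\|\mathcal G\|\le2/\omega$ and $\|\mathcal V\|\le\bar\mu\|V\|$. For $2\bar\mu\|V\|<\omega$, the series

$$\Phi=\sum_{j\ge0}(\mathcal G\mathcal V)^jP,\qquad H_{\rm eff}=\tfrac12(\Delta-\ell\omega)\sigma_z+\sum_{j\ge0}P\mathcal V(\mathcal G\mathcal V)^jP\tag{S7}$$

converge absolutely. The $2\times2$ matrix $H_{\rm eff}$ is Hermitian.

The map $\psi(t)\mapsto\sigma_x\psi(-t)$ anticommutes with $K_0$, $\mathcal V$ and $\mathcal G$, and acts as $\sigma_x$ on the range of $P$. Each term of $H_{\rm eff}$ contains an odd number of these operators. Hence

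$$H_{\rm eff}=H_z\sigma_z+H_y\sigma_y,\qquad H_z=\tfrac12(\Delta-\ell\omega)+O(\|V\|^2).$$

View $\Phi$ as a $2\times2$ matrix function of time, and let $R(t)=e^{-i\ell\omega t\sigma_z/2}$. Equation (S7) gives

$$(i\partial_t-h)\Phi=-RH_{\rm eff},\qquad\text{so}\qquad \partial_t(U^{-1}\Phi)=iU^{-1}RH_{\rm eff}.$$

Integrating over one period and using $\Phi(T)=(-1)^\ell\Phi(0)$, we obtain the exact identity

$$\big[(-1)^\ell U(T)^{-1}-1\big]\Phi(0)=i\Big(\int_0^TU^{-1}R\,dt\Big)H_{\rm eff}.$$

Here $\Phi(0)=1+O(\|V\|)$ and $U^{-1}R=1+O(\|V\|+D)$. Comparison with Eq. (S1) gives

$$2z_0z_\pi=(-1)^\ell\,T\,(H_z+iH_y)\,\big[1+O(\|V\|+D)\big].\tag{S8}$$

**Lemma 1.** Consider a family of drives with $\|V\|\to0$. Suppose that, for every resonance $\ell$, $H_y$ is nonzero with sign $\chi_\ell$ on a fixed neighborhood of $k_\ell$. Then, for small enough $\|V\|$, both direct gaps are open and Eq. (4) holds.

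*Proof.* Choose small disjoint intervals $I_\ell$ around the $k_\ell$. On $I_\ell$, the nonresonant factor in Eq. (S8) is $\pm1+O(\|V\|+D)$ by Eq. (S2). For small intervals and small $\|V\|$, the resonant factor is therefore

$$z=\pm\tfrac T2(H_z+iH_y)(1+\zeta),\qquad|\zeta|<\tfrac12 ,$$

and it does not vanish.

Across $I_\ell$, $H_z$ changes from positive to negative, while $H_y$ keeps the sign $\chi_\ell$ and tends to zero. So $\arg(H_z+iH_y)$ changes by $\pi\chi_\ell+o(1)$. The factor $1+\zeta$ alters this change by less than $\pi/3$. At both ends of $I_\ell$, $z$ tends to a nonzero real number. The change of $\arg z$ is thus $\pi\chi_\ell+o(1)$.

Outside the intervals of its own parity, $z$ converges uniformly to a real function bounded away from zero. Those parts contribute $o(1)$. The windings are integers, so Eq. (4) follows. ∎

**Readout.** For the drives of Results 1–3, $H_y$ is asymptotic to a power of the amplitude times a continuous function that is nonzero at $k_\ell$. This follows from Eq. (S7) for Result 1, and from SM IV and V for the others.

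A reference tone with $|c|=O(\|V\|)$ changes $H_{\rm eff}$ by $\tfrac12gc\,\sigma_y+O(|c|\|V\|)$. By Eq. (S8), the local splitting is $2|H_z+iH_y|\,[1+O(\|V\|+D)]$. The function $H_z$ has a zero that tends to $k_\ell$, and the minimizer of the splitting also tends to $k_\ell$. Hence

$$G_\ell(c)=|2H_y(k_\ell)+g(k_\ell)c|+o\big(|H_y(k_\ell)|+|c|\big),$$

where $H_y$ is evaluated at $c=0$. This is Eq. (14).

## IV. Sign of the sideband couplings

Consider a slow tone $a\cos\omega t$ with $|a|=\varepsilon$, together with one or more carriers of amplitude $\pm\varepsilon^\alpha$. By Eq. (S7), $H_y=i\langle p|H_{\rm eff}|s\rangle$ is a sum over sequences of absorptions and emissions with net energy $\ell\omega$. Define the *order* of a sequence as its number of slow photons plus $\alpha$ times its number of carrier photons.

Sequences with $j$ photons contribute at most a constant times $(2\bar\mu\|V\|/\omega)^j$ in total. Sufficiently long sequences are therefore negligible to any given order, and only finitely many others remain. The sequences of lowest order thus determine $H_y$ as $\varepsilon\to0$, uniformly near $k_\ell$, provided their sum is nonzero.

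**Lemma 2.** Suppose that the sequences of lowest order are exactly those with one photon absorbed from the carrier $b\cos q\omega t$ and $n=|\ell-q|$ slow photons. Suppose also that $d>0$ and $q\omega\ge\Delta\sin\theta$ at $k_\ell$. Then, for small $\varepsilon$, $H_y$ has the sign (9) on a fixed neighborhood of $k_\ell$.

*Proof.* The coefficient of $ba^n$ is continuous in $k$, so it suffices to evaluate it at $\Delta=\ell\omega$. For $n=0$, the leading term of $H_y$ is $gb/2$, as claimed. Let $n\ge1$ and $\tau=\operatorname{sgn}(\ell-q)$. The slow photons are all absorbed if $\tau=1$ and all emitted if $\tau=-1$.

*Step 1: the sum over sequences.* Set $\phi_0=|s\rangle$, $\xi_0=|p\rangle$ and, for $1\le j\le n$,

$$\phi_j=(-\tfrac\Delta2+\tau j\omega-h_0)^{-1}M\phi_{j-1},\qquad \xi_j=(\tfrac\Delta2-\tau j\omega-h_0)^{-1}M\xi_{j-1}.$$

These inverses exist because $\tau j\ne0,\ell$. For the same reason, no intermediate state lies in the range of $P$. Summing over the position of the carrier photon, the leading term of $H_y$ is

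$$i\,\frac b2\Big(\frac a2\Big)^n\operatorname{tr}(M\rho_n),\qquad \rho_j=\sum_{j_1+j_2=j}\phi_{j_1}\xi_{j_2}^\dagger .\tag{S9}$$

With $\phi_{-1}=\xi_{-1}=0$, the definitions read

$$
\begin{aligned}
(-\tfrac\Delta2+\tau j_1\omega)\,\phi_{j_1}&=h_0\phi_{j_1}+M\phi_{j_1-1},\\
(\tfrac\Delta2-\tau j_2\omega)\,\xi_{j_2}^\dagger&=\xi_{j_2}^\dagger h_0+\xi_{j_2-1}^\dagger M .
\end{aligned}
$$

Multiply the first on the right by $\xi_{j_2}^\dagger$ and the second on the left by $\phi_{j_1}$. Subtracting and summing over $j_1+j_2=j$ gives the closed recursion

$$\Omega_j\rho_j=-[h_0,\rho_j]-[M,\rho_{j-1}],\qquad \Omega_j=\Delta-\tau j\omega .\tag{S10}$$

The frequencies $\Omega_j$ run monotonically from $\Omega_0=\ell\omega$ to $\Omega_n=q\omega$.

*Step 2: components along the drive axis.* Introduce the rotated Pauli matrices

$$\sigma_1=\sin\theta\,\sigma_z-\cos\theta\,\sigma_y,\qquad\sigma_2=\sigma_x,\qquad\sigma_3=\cos\theta\,\sigma_z+\sin\theta\,\sigma_y,$$

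which obey $\sigma_3\sigma_1=i\sigma_2$. Then $M=\mu\sigma_3$ and $2h_0=\Delta_\parallel\sigma_3+\Delta_\perp\sigma_1$, where $\Delta_\parallel=\Delta\cos\theta$ and $\Delta_\perp=\Delta\sin\theta$. Define

$$iX_j=\operatorname{tr}(\sigma_1\rho_j),\qquad iY_j=\operatorname{tr}(i\sigma_2\rho_j),\qquad iZ_j=\operatorname{tr}(\sigma_3\rho_j).$$

The initial values are $X_0=\cos\theta$ and $Y_0=1$. Taking traces of Eq. (S10) gives

$$
\begin{aligned}
\Omega_jX_j&=\Delta_\parallel Y_j+2\mu Y_{j-1},\\
\Omega_jY_j&=\Delta_\parallel X_j-\Delta_\perp Z_j+2\mu X_{j-1},\\
\Omega_jZ_j&=-\Delta_\perp Y_j .
\end{aligned}
$$

Eliminating $Z_j$ and solving for $X_j$ and $Y_j$, we find

$$
\begin{pmatrix}X_j\\Y_j\end{pmatrix}
=\frac{2\mu}{\Omega_j^2-\Delta^2}
\begin{pmatrix}\Delta_\parallel&\Omega_j-\Delta_\perp^2/\Omega_j\\ \Omega_j&\Delta_\parallel\end{pmatrix}
\begin{pmatrix}X_{j-1}\\Y_{j-1}\end{pmatrix}.\tag{S11}
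$$

Since $i\operatorname{tr}(M\rho_n)=-\mu Z_n=g(\ell/q)Y_n$, Eq. (S9) becomes

$$H_y(k_\ell)=\frac{gb}2\,\frac\ell q\,\Big(\frac a2\Big)^nY_n+o(\varepsilon^{n+\alpha}).\tag{S12}$$

*Step 3: positivity.* The hypotheses give $\Delta_\parallel>0$ and $\Omega_j\ge\min(\Delta,q\omega)\ge\Delta_\perp$. The matrix in Eq. (S11) thus has a positive diagonal and nonnegative off-diagonal entries. The initial vector is positive. Each scalar prefactor has the sign of $q-\ell$. Therefore $Y_n\neq0$ and

$$\operatorname{sgn}Y_n=[\operatorname{sgn}(q-\ell)]^n .$$

Inserting this in Eq. (S12) gives Eq. (9). ∎

As a check, for $\theta\to0$ the recursion gives $Y_n=(-2\tau d/\omega)^n/n!$. The factor $(a/2)^nY_n$ then reduces to the leading term of the Bessel sideband $J_{q-\ell}(2da/\omega)$.

## V. Applications: two tones and a bounded number of tones

**Proof of Result 2.** The required $\omega$ exists by Eq. (S3). Equations (7) and (11) place $q$ in the window.

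Since $\kappa<2$, we have $\ell_+<2\ell_-$. It follows that $2\ell_--q>0$ and $\ell_+-\ell_-<q$. These two inequalities say that the interval (12) is nonempty.

A sequence that reaches $\ell$ with net carrier number $r\in\mathbb Z$ has order at least

$$\mathcal E(r)=|\ell-qr|+\alpha|r| ,$$

with equality only if no tone is both absorbed and emitted. For every $\ell$ in the window, Eq. (12) gives

$$
\begin{aligned}
\mathcal E(0)-\mathcal E(1)&=\min(q,\,2\ell-q)-\alpha>0,\\
\mathcal E(2)-\mathcal E(1)&=\alpha+\min(q,\,3q-2\ell)>0 .
\end{aligned}
$$

Because $\mathcal E$ is convex, $r=1$ is its unique minimizer over the integers. Also $q\omega>\Delta_{\min}\ge\Delta\sin\theta$. Lemmas 1 and 2 therefore apply at every resonance.

It remains to count. The window contains $m$ integers of the parity of $q$, and their signs sum to $m\operatorname{sgn}b$. By Eq. (11), the numbers of integers of the other parity below and above $q$ are

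$$\frac{m\pm m'}2\quad(L=2m),\qquad\frac{m-1\pm m'}2\quad(L=2m-1).$$

In both cases their signs sum to $m'\operatorname{sgn}(ab)$. Equation (4) now gives Eq. (13). ∎

**Proof of Result 3.** Take $\ell_-$ odd, $a=\varepsilon>0$, and carrier amplitudes $\pm\varepsilon^\alpha$ with $\alpha=\ell_-/2$. We will place the carriers so that each resonance has a unique nearest carrier $q$, at a distance $n\le\eta/\omega<\ell_-/3$.

The sideband of that carrier has order $\alpha+n<\ell_-$. Sequences with no carrier photon, or with at least two, have order at least $\ell_-$. Any other sequence with one carrier photon needs more than $n$ slow photons. Moreover, $q\omega\ge\Delta-\eta\ge\Delta\sin\theta$ at $k_\ell$. Lemmas 1 and 2 thus apply, with Eq. (9) evaluated for the nearest carrier.

*Blocks.* A block consists of $4w+2$ consecutive resonances, starting at an odd one, with a carrier at each end. The nearest carrier is unique and at distance at most $2w$. If the lower and upper carriers have signs $\beta$ and $\beta'$, Eqs. (4) and (9) give the contribution

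$$\big((w+1)\beta+w\beta',\ \ w\beta-(w+1)\beta'\big)$$

to $(W_0,W_\pi)$. A block can therefore contribute $\pm(2w+1,-1)$ or $\pm(1,2w+1)$.

Blocks have even length, so they can be placed one after another from $\ell_-$. One further resonance with its own carrier, placed after the last block, can contribute $(1,0)$.

*Reaching the target.* Use at most one block with $w=0$, and at most one final resonance, to make both components of the remaining target even. Nonzero even components are supplied by

$$
\begin{aligned}
\pm(2w+2,0)&=\pm[(2w+1,-1)+(1,1)],\\
\pm(0,2w+2)&=\pm[(1,2w+1)+(-1,1)].
\end{aligned}
$$

This takes at most $11$ carriers and covers some number $L_0$ of resonances.

*Filling the window.* By Eq. (S3), choose a window with odd $\ell_-$ and length $L=L_0+4S$, where $S$ is large. Put $w_*=\lfloor\eta/2\omega\rfloor$. Since $\omega<B/(L-1)$, for large $S$ we have $\ell_-\ge2$, and all blocks used so far have $w\le w_*$.

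Fill the other $4S$ resonances with pairs of blocks of equal $w$ and opposite signs. Each pair contributes zero, covers $4(2w+1)$ resonances, and uses four carriers.

Take $\lfloor S/(2w_*+1)\rfloor$ pairs with $w=w_*$. The remainder of $S$ is zero, odd, or a sum of two odd numbers, so at most two smaller pairs complete the window. For large $S$, the pairs with $w=w_*$ use at most

$$\frac{4S}{2w_*+1}\le\frac{L}{\eta(L-1)/B-1}\le\frac B\eta+1$$

carriers. Including the slow tone, the total is at most $1+11+8+(B/\eta+1)=21+B/\eta$. ∎
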